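\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\Input}{\item[\textbf{Input:}]}
\newcommand{\Output}{\item[\textbf{Output:}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bemph}[1]{\textbf{\boldmath #1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\atspot}{\ensuremath{\operatorname{ATSP}(1,2)}}
\newcommand{\maxatsp}{\ensuremath{\operatorname{Max-ATSP}(0,1)}}
\newcommand{\maxpc}{\ensuremath{\operatorname{Max-PC}}}

\title{Beating $5/4$ for the Asymmetric Traveling~Salesman~Problem with
Weights One and Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
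  We study the asymmetric traveling salesman problem (ATSP) with two different
  weights. First, we consider the problem of finding vertex-disjoint paths with
  as many arcs as possible in a directed graph. For every $\varepsilon>0$, we
  give a deterministic polynomial-time algorithm with an approximation ratio of
  $4/5-\varepsilon$. It performs a local search on covers by paths and cycles,
  exchanging logarithmically many arcs at a time.

  Then we derive algorithms for ATSP with weights one and two (ratio
  $6/5+\varepsilon$) and for maximum ATSP with weights zero and one (ratio
  $4/5-\varepsilon$). The best previous ratios, $5/4$ and $3/4$, date from 2004.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

When jobs have to be put in order, there are often just two kinds of
transitions, cheap ones and expensive ones. Think of a paint shop: Some colors
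can be sprayed right after each other, while others require that the equipment
be cleaned in between. The direction matters, since black may follow white, but
white should not follow black. In which order should the shop work through its
jobs?

This is an instance of the \emph{asymmetric traveling salesman problem} (ATSP)
with two weights. Even in this restricted form, the problem has no
polynomial-time approximation scheme unless
$\mathsf{P}=\mathsf{NP}$~\cite{PY}. The usual way to approximate it is to
compute a cycle cover and to patch its cycles together. Every cycle costs an
arc, so short cycles are the main obstacle. In directed graphs, a cycle can
consist of only two vertices.

For weights one and two, this approach led to a ratio of $5/4$ in
2004~\cite{Blaeser}. Whether a better ratio can be achieved in polynomial time
has been open since then. In this paper, we show that it can.

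%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Preliminaries}
\label{ssec:prelim}

\paragraph{Graphs and Problems.}

Let $G=(V,E)$ be a directed graph with $n$ vertices and without self-loops or
parallel arcs. Two opposite arcs are allowed, and they form a cycle of length
two. Every vertex has an \bemph{in-port} and an \bemph{out-port}. An arc $(u,v)$
\emph{uses} the out-port of $u$ and the in-port of $v$.

A \bemph{cover} is a set $M\subseteq E$ of arcs that uses every port at most
once. The components of $(V,M)$ are directed cycles and directed paths, where an
isolated vertex counts as a path. A \bemph{path cover} is a cover without
cycles. \bemph{\maxpc} is the problem of finding a path cover with the maximum
number of arcs. We denote this number by $\opt(G)$.

An instance of \bemph{\atspot} is a complete directed graph with arc weights in
$\{1,2\}$, and we seek a Hamiltonian cycle (a tour) of minimum weight. In
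\bemph{\maxatsp}, the weights are in $\{0,1\}$, and we seek a tour of maximum
weight. We state approximation ratios as the weight achieved divided by the
optimum weight.

Distances always refer to undirected graphs: The distance of two vertices
\emph{in} an arc set $F$ is their distance in $(V,F)$ with all directions
ignored. The distance of two arcs or sets of arcs is the smallest distance
between their endpoints.

\paragraph{Values and Exchanges.}

We fix an integer $K\geq 3$, which controls the accuracy of our algorithm. A
cycle is \bemph{short} if it has at most $K$ arcs, and it is \bemph{long}
otherwise. The \bemph{value} of a cover $M$ is
\[
  \val(M)=|M|-(\text{number of short cycles of }M).
\]
Thus, $n-\val(M)$ is the number of paths and short cycles of $M$. Adding an arc
to a cover closes at most one cycle. Hence $\val(M')\leq\val(M)$ for all covers
$M'\subseteq M$.

For two covers $M$ and $S$, let \bemph{$M\oplus S$} consist of $S$ and of those
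arcs of $M$ that share no port with an arc of $S$. This is again a cover. We put
\[
  \gain_M(S)=\val(M\oplus S)-\val(M).
\]
If $S\cup T$ is a cover, then $(M\oplus S)\oplus T=M\oplus(S\cup T)$, and
therefore
\begin{equation}
\label{eq:add}
  \gain_M(S\cup T)=\gain_M(S)+\gain_{M\oplus S}(T).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Previous Results}
\label{ssec:previous}

Table~\ref{tab:ratios} lists the approximation ratios known for \atspot.
Bl\"aser~\cite{Blaeser} obtained the ratio of $5/4$ from a $3/4$-approximation
for \maxatsp. Paluch~\cite{Paluch} later achieved the same two ratios with a
combinatorial algorithm based on cycle covers with half-edges. On the negative
side, it is $\mathsf{NP}$-hard to approximate \atspot\ within any factor below
$207/206$~\cite{KS}, and the subtour relaxation has an integrality gap of at
least $6/5$~\cite{MM}.

\begin{table}[t]
\centering
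\begin{tabular}{|c|c|l|} \hline
\textbf{Ratio} & \textbf{Year} & \textbf{Reference} \\ \hline
$17/12$ & 1992 & Vishwanathan~\cite{Vishwanathan} \\ \hline
$4/3$ & 2001 & Bl\"aser and Siebert~\cite{BS} \\ \hline
$5/4$ & 2004 & Bl\"aser~\cite{Blaeser}; see also Paluch~\cite{Paluch} \\ \hline
$6/5+\varepsilon$ & & Theorem~\ref{thm:min} \\ \hline
\end{tabular}
\caption{Approximability of \atspot.}
\label{tab:ratios}
\end{table}

For the symmetric problem with weights one and two, Papadimitriou and
Yannakakis~\cite{PY} achieved a ratio of $7/6$ by patching a cycle cover. Berman
and Karpinski~\cite{BK} gave an $8/7$-approximation that uses local search on
covers by paths and cycles. Our search space is the directed counterpart of
theirs.

Local improvements of logarithmic size were used by Berman and
F\"urer~\cite{BF} for independent sets. They find such improvements as small
subgraphs with more edges than vertices in an auxiliary graph, and so do we.
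Sviridenko and Ward~\cite{SW}, Cygan~\cite{Cygan}, and F\"urer and Yu~\cite{FY}
showed for set packing that large improvements with a simple shape can be found
in polynomial time by color coding~\cite{AYZ}. We take this idea from them. The
proof of Lemma~\ref{lem:thin} adapts a tree-growing argument of
Cygan~\cite{Cygan}. The analyses in~\cite{Cygan,FY} also prepare an improvement
by a bounded number of layers of exchanges that neither gain nor lose, which is
the role of Lemma~\ref{lem:normal} here. These results do not apply to path
covers directly: They do not deal with cycles, and their ratio for sets of size
three is $3/4-\varepsilon$.

%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Our Results}

All our algorithms are deterministic and run in polynomial time for every fixed
$\varepsilon>0$.

We present a local search algorithm for \maxpc\ (Section~\ref{sec:algo}) and
prove that its approximation ratio is $4/5-\varepsilon$
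(Section~\ref{sec:analysis}). The analysis moves the locally optimal cover
towards an optimal path cover as far as this is possible without loss.
Afterwards, a typical path has a short cycle at either end that is closed by an
arc of the optimum. We open each of these cycles at an arc that runs against the
order of the optimum. This choice allows us to reconnect the pieces without ever
creating a new cycle.

As consequences, we obtain ratios of $6/5+\varepsilon$ for \atspot\ and
$4/5-\varepsilon$ for \maxatsp\ (Section~\ref{sec:atsp}). To our knowledge,
these are the first improvements on the ratios of Bl\"aser~\cite{Blaeser}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Search for Path Covers}
\label{sec:algo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Since the value of a cover ignores long cycles, exchanges that are far apart do
not influence each other. Both the algorithm and its analysis rely on this fact.

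\begin{lemma}
\label{lem:local}
  Let $M$ and $S\cup T$ be covers, and let $S'\subseteq S$. If every arc of
  $S\setminus S'$ has a distance of more than $K$ from $T$ in $M\cup S\cup T$,
  then $\gain_{M\oplus S}(T)=\gain_{M\oplus S'}(T)$.
\end{lemma}

\begin{proof}
  Let $W$ be the set of vertices within distance $K$ of an endpoint of $T$. An
  arc in which $M\oplus S$ and $M\oplus S'$ differ shares an endpoint with an
  arc of $S\setminus S'$. Hence the two covers agree on all arcs with both
  endpoints in $W$.

  Let $D$ be either of these covers. Every arc in which $D$ and $D\oplus T$
  differ contains an endpoint of $T$. So does every short cycle in which they
  differ. All these arcs and cycles lie within $W$. Thus, $\gain_D(T)$ is
  determined by $T$ and the arcs of $D$ within~$W$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Algorithm}

We use the following parameters:
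\begin{gather*}
  R=K\cdot 5^{3K+4},\qquad \rho=(2K+2)R,\qquad \gamma=5^{2\rho+6K+2},\qquad
  \lambda=1+\frac1{8K},\\
  \beta=\lceil\log_\lambda(8K\gamma)\rceil,\qquad w=4\beta\gamma,\qquad
  \ell=1+\lfloor\log_\lambda n\rfloor .
\end{gather*}
For now, it matters only that $w$ is a constant and that $\ell=O(\log n)$.

For a cover $M$ and a set $S$ of arcs, let $N_M(S)$ be the set of vertices whose
distance in $M$ from some endpoint of $S$ is at most $K$. We have
$|N_M(S)|\leq 2(2K+1)|S|$. A \bemph{chain} for $M$ is a sequence
$S_1,\ldots,S_\ell$ of possibly empty sets of at most $w$ arcs each such that
\begin{itemize}
\item $S=S_1\cup\ldots\cup S_\ell$ is a cover and
\item $N_M(S_i)\cap N_M(S_j)=\emptyset$ whenever $|i-j|\geq 2$.
\end{itemize}
The chain is \bemph{improving} if $\gain_M(S)>0$. Algorithm~\ref{algo:search}
applies improving chains for as long as there are any.

\begin{algorithm}[t]
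\begin{algorithmic}[1]
\Input directed graph $G=(V,E)$; integer $K\geq 3$
\Output a path cover of $G$
\State $C\gets\emptyset$
\While{there is an improving chain $S_1,\ldots,S_\ell$ for $C$}
\State $C\gets C\oplus(S_1\cup\ldots\cup S_\ell)$
\EndWhile
\State delete one arc from each cycle of $C$ and output the remaining arcs
\end{algorithmic}
\caption{Local search for \maxpc.}
\label{algo:search}
\end{algorithm}

\begin{theorem}
\label{thm:main}
  For every fixed $K\geq 3$, Algorithm~\ref{algo:search} can be implemented to
  run in polynomial time, and it outputs a path cover with at least
  $\bigl(\frac45-\frac2K\bigr)\cdot\opt(G)$ arcs.
\end{theorem}

We prove the bound on the running time in Section~\ref{ssec:time} and the
approximation ratio in Section~\ref{sec:analysis}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Finding an Improving Chain}
\label{ssec:time}

The value of a cover is an integer between $0$ and $n$, so there are at most $n$
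iterations. To carry out a single iteration, we need perfect hash families.

\begin{lemma}[Alon et al.~\cite{AYZ}; Naor et al.~\cite{NSS}]
\label{lem:hash}
  Given an $n$-element set $V$ and a number $r$, one can construct in time
  $2^{O(r)}\cdot n^{O(1)}$ a family of maps $V\to\{1,\ldots,r\}$ such that every
  subset of $V$ with at most $r$ elements is mapped injectively by one of them.
\end{lemma}

\begin{lemma}
\label{lem:find}
  For fixed $K$, we can find an improving chain for a given cover $M$, or
  determine that there is none, in polynomial time.
\end{lemma}

\begin{proof}
  Let $S_1,\ldots,S_\ell$ be a chain with union $S$, and put $S_j=\emptyset$ for
  $j\leq 0$. Consider an undirected walk of length at most $K$ in $M\cup S$ from
  an endpoint of $S_i$ to an endpoint of $S_j$. We list $S_i$, then, for every
  arc of the walk that is not in $M$, a set of the chain that contains it, and
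  finally $S_j$. Consecutive sets in this list have a distance of at most $K$ in
  $M$, so their indices differ by at most one. Hence $|i-j|\leq K+1$.
  By~\eqref{eq:add} and Lemma~\ref{lem:local},
  \begin{equation}
  \label{eq:window}
    \gain_M(S)=\sum_{i=1}^{\ell}
    \gain_{M\oplus(S_{i-K-1}\cup\ldots\cup S_{i-1})}(S_i).
  \end{equation}

  Let $r=2(2K+1)w\ell=O(\log n)$, and let $\chi$ range over the family of
  Lemma~\ref{lem:hash}. Call a sequence $S_1,\ldots,S_i$ of sets of at most $w$
  arcs \emph{colorful} if $S_{j-1}\cup S_j$ is a cover for all $j\leq i$ and the
  color sets $\chi(N_M(S_j))$ and $\chi(N_M(S_{j'}))$ are disjoint for
  $|j-j'|\geq2$. Every colorful sequence of length $\ell$ is a chain.
  Conversely, every chain is colorful for some $\chi$, because
  $|N_M(S)|\leq r$.

  For each $\chi$, we maximize~\eqref{eq:window} over the colorful sequences by
  dynamic programming. The state of $S_1,\ldots,S_i$ consists of $i$, the sets
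  $S_{i-K},\ldots,S_i$, and the color set $\chi(N_M(S_1\cup\ldots\cup S_{i-1}))$.
  The state determines which sets $S_{i+1}$ may be appended. Together with
  $S_{i+1}$, it determines the next term of~\eqref{eq:window} and the next
  state. There are $\ell\cdot 2^r\cdot n^{O(Kw)}$ states, which is polynomial
  in~$n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Approximation Ratio}
\label{sec:analysis}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section, $C$ is a cover that has no improving chain, $B$ is an
optimal path cover, and $m=|B|=\opt(G)$. We may assume $m\geq1$. Our goal is to
show that $\val(C)>\bigl(\frac45-\frac1K\bigr)m$.

All distances in this section are taken in $C\cup B$. This graph has maximum
degree four, so at most $5^d$ vertices lie within distance $d$ of any vertex.
Distances can only grow when we pass to a subgraph. Thus, we may use
distances in $C\cup B$ when we apply Lemma~\ref{lem:local} to $M=C$ and
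$S,T\subseteq B$.

Since $B$ has no cycles, there is a linear order $\prec$ on $V$ with $u\prec v$
for all $(u,v)\in B$. We call an arc $(u,v)$ \bemph{backward} if $v\prec u$.
Every cycle contains a backward arc.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Moving Towards the Optimum}
\label{ssec:normal}

A \bemph{free move} for a cover $D$ is a set $T\subseteq B\setminus D$ with
$\gain_D(T)\geq0$ that consists of a single arc or of two arcs at distance at
most $K$. We replace $C$ by a cover $D$ that has few free moves, in such a way
that improvements of $D$ can be translated back to $C$. This takes place only in
the analysis.

\begin{lemma}
\label{lem:normal}
  There are a cover $D\subseteq C\cup B$ and sets $\cone(e)\subseteq B$ for
  $e\in B$ with the following properties, where
  $\cone(T)=\bigcup_{e\in T}\cone(e)$.
  \begin{enumerate}
  \item[(a)] At most $m/K$ arcs of $B$ belong to free moves for $D$.
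  \item[(b)] Every endpoint of an arc of $\cone(e)$ is within distance $\rho$ of
    an endpoint of $e$.
  \item[(c)] $\gain_C(T\cup\cone(T))\geq\gain_D(T)$ for all $T\subseteq B$.
  \item[(d)] $\val(D)=\val(C)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $B_0=\emptyset$. In round $i=1,\ldots,R$, we choose an inclusion-maximal
  family $\mathcal T_i$ of free moves for $C\oplus B_{i-1}$ whose pairwise
  distances exceed $K$. We obtain $B_i$ by adding their arcs to $B_{i-1}$. All
  moves chosen are disjoint non-empty subsets of $B$. Hence there is a round $j$
  with $|\mathcal T_j|\leq m/R$. We put $D=C\oplus B_{j-1}$.

  Any two endpoints of a free move are within distance $K+2$ of each other. By
  maximality, every free move for $D$ is within distance $K$ of some
  $T'\in\mathcal T_j$. All its endpoints then lie within distance $3K+4$ of any
  fixed endpoint of $T'$. Since an arc of $B$ is determined by its tail, at most
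  $5^{3K+4}\cdot m/R=m/K$ arcs belong to free moves for $D$. This proves~(a).

  In the rest of the proof, a \emph{move} is a member of
  $\mathcal T_1\cup\ldots\cup\mathcal T_{j-1}$. For a move $T\in\mathcal T_i$,
  let $g(T)=\gain_{C\oplus B_{i-1}}(T)\geq0$. The \emph{predecessors} of $T$ are
  the moves of earlier rounds within distance $K$ of $T$. A family $\mathcal F$
  of moves is \emph{closed} if it contains the predecessors of all its members.
  We claim that every closed family satisfies
  \begin{equation}
  \label{eq:closed}
    \gain_C\Bigl(\bigcup_{T\in\mathcal F}T\Bigr)
    =\sum_{T\in\mathcal F}g(T)\geq 0 .
  \end{equation}
  Apply the moves of $\mathcal F$ one at a time in the order of their rounds.
  When we come to $T\in\mathcal T_i$, let $S$ be the set of arcs applied so far,
  and let $S'$ be the union of the predecessors of $T$. Both $S$ and $B_{i-1}$
  contain $S'$, and all their other arcs have a distance of more than $K$ from
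  $T$. Two applications of Lemma~\ref{lem:local} give
  $\gain_{C\oplus S}(T)=\gain_{C\oplus S'}(T)=g(T)$. Now~\eqref{eq:closed}
  follows from~\eqref{eq:add}.

  Let $\cone(e)$ be the union of the smallest closed family that contains all
  moves within distance $K$ of $e$. A sequence of successive predecessors has
  fewer than $R$ members, and each of them takes us at most $2K+2$ further away
  from $e$. This proves~(b).

  Let $T\subseteq B$. All arcs of $B_{j-1}\setminus\cone(T)$ have a distance of
  more than $K$ from $T$. Thus, $\gain_{C\oplus\cone(T)}(T)=\gain_D(T)$ by
  Lemma~\ref{lem:local}. Unions of closed families are closed, so
  $\gain_C(\cone(T))\geq0$ by~\eqref{eq:closed}. Together with~\eqref{eq:add},
  this proves~(c).

  Finally, suppose that $g(T)>0$ for some move $T$, and let $e\in T$. Then
  $\gain_C(\cone(e))>0$ by~\eqref{eq:closed}, and
  $|\cone(e)|\leq5^{\rho+1}\leq w$ by~(b). Hence
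  $\cone(e),\emptyset,\ldots,\emptyset$ is an improving chain for $C$, a
  contradiction. So $g(T)=0$ for all moves, and (d) follows by
  applying~\eqref{eq:closed} to the family of all moves.
\end{proof}

We fix such a cover $D$. Let $Z$ be the set of arcs that belong to free moves
for $D$. A port is \bemph{regular} if it is used by an arc of $B\setminus Z$, and
it is \bemph{irregular} otherwise. Since $|Z|\leq m/K$, we have
\begin{equation}
\label{eq:irregular}
  \text{number of irregular ports}\;\leq\;2(n-m)+2m/K .
\end{equation}

Let $P$ be a path of $D$ from $s$ to $t$. Its \bemph{end ports} are the in-port
of $s$ and the out-port of $t$. The end ports of the paths are precisely the
ports that $D$ does not use. We write $P[u,v]$ for the subpath from $u$ to $v$,
and $v^-$ and $v^+$ for the vertices before and after $v$ on $P$.

\begin{lemma}
\label{lem:structure}
  Let $P$ be a path of $D$ from $s$ to $t$.
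  \begin{enumerate}
  \item[(a)] If $(t,a)\in B\setminus Z$, then $a$ is an inner vertex of $P$, and
    $P[a,t]$ forms a short cycle with $(t,a)$. If $(b,s)\in B\setminus Z$, then
    $b$ is an inner vertex of $P$, and $P[s,b]$ forms a short cycle with
    $(b,s)$.
  \item[(b)] If $(t,a),(b,s)\in B\setminus Z$, then $b$ comes strictly before $a$
    on $P$.
  \end{enumerate}
  Furthermore, no arc of $B\setminus Z$ has exactly one endpoint on any given
  short cycle of~$D$.
\end{lemma}

\begin{proof}
  Let $e=(t,a)\in B\setminus Z$. Then $e\notin D$, and $\{e\}$ is not a free
  move. Passing from $D$ to $D\oplus\{e\}$ adds one arc and removes at most one,
  namely the arc entering $a$. Since the value drops, an arc is indeed removed,
  and $e$ lies on a short cycle of $D\oplus\{e\}$. Following this cycle backwards
  from $t$ shows that $a$ lies on $P$. We have $a\neq s$ because an arc of $D$
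  enters $a$, and $a\neq t$ because there are no self-loops. The second part
  of~(a) is symmetric.

  Suppose that (b) fails. Then $a$ lies on $P[s,b]$, so the two arcs have a
  distance of at most $K$. Inserting both of them removes $(a^-,a)$ and
  $(b,b^+)$. It turns $P$ into the single path that traverses $P[b^+,t]$,
  $P[a,b]$, and $P[s,a^-]$ in this order. Thus, the two arcs form a free move, a
  contradiction.

  Now let $e=(u,v)\in B$, where $u$ lies on a short cycle $\Gamma$ of $D$ and $v$
  does not lie on $\Gamma$. Inserting $e$ adds one arc, removes at most two, and
  destroys $\Gamma$. No cycle is created, since $\Gamma$ becomes a path that ends
  in $u$ and whose first vertex has no incoming arc. Hence $\{e\}$ is a free
  move, and $e\in Z$. Arcs that enter $\Gamma$ are treated symmetrically.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Switch Graph}
\label{ssec:switch}

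Consider a regular end port of a path $P$ of $D$. We associate four objects with
it.
\begin{itemize}
\item Its \bemph{chord} is the arc of $B$ that uses it. In the notation of
  Lemma~\ref{lem:structure}, this is $(t,a)$ or $(b,s)$.
\item Its \bemph{ring} is the short cycle that the chord forms with $P[a,t]$ or
  $P[s,b]$, respectively.
\item Its \bemph{link} is the arc $(a^-,a)$ or $(b,b^+)$, respectively. This is
  the only arc of $D$ that shares a port with the chord.
\item Its \bemph{pivot} is an arbitrarily chosen backward arc of the ring. The
  chord is not backward, so the pivot is an arc of $P$.
\end{itemize}
By Lemma~\ref{lem:structure}, the rings are vertex-disjoint, and no link is an
arc of a ring. The two links of a path coincide if $b^+=a$.

We group the regular end ports into \bemph{switches}. Two end ports with the
same link form a \emph{double switch}. Every other regular end port forms a
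\emph{single switch}. For a switch $\sigma$, let $A(\sigma)\subseteq B$ be the
set of its chords, and let $X(\sigma)\subseteq D$ consist of its link and its
pivots. The sets $X(\sigma)$ are pairwise disjoint, and
\begin{equation}
\label{eq:cost}
  |X(\sigma)|=|A(\sigma)|+1 .
\end{equation}
The \bemph{terminals} of $\sigma$ are the ports that are used by $X(\sigma)$ but
not by $A(\sigma)$. A single switch has three terminals, and a double switch has
four. No chord uses a terminal, and no end port is a terminal. In short, we can
make all terminals of $\sigma$ available by replacing $X(\sigma)$ with
$A(\sigma)$, and this costs one arc.

The \bemph{switch graph} $H$ is an undirected multigraph, possibly with
self-loops, whose vertices are the switches. Every arc of $B$ that uses two
terminals is an edge between the corresponding switches, with one exception: For
every path of $D$ that has two single switches, we leave out the arc of $B$ that
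enters its vertex $b^+$. The maximum degree of $H$ is at most four, and $H$ has
at most $m$ vertices.

\begin{lemma}
\label{lem:gain}
  Let $(U,Y)$ be a subgraph of $H$, and let
  $T=Y\cup\bigcup_{\sigma\in U}A(\sigma)\subseteq B$. Then
  $\gain_D(T)\geq|Y|-|U|$.
\end{lemma}

\begin{proof}
  Let $M_0$ arise from $D$ by replacing $X(\sigma)$ with $A(\sigma)$ for all
  $\sigma\in U$, and let $M_1=M_0\cup Y$. The arcs of $Y$ use only terminals of
  switches in $U$, and $M_0$ does not use these ports. Thus, $M_1$ is a cover,
  and it is contained in $D\oplus T$. By~\eqref{eq:cost}, we have
  $|M_1|=|D|-|U|+|Y|$. It suffices to show that every cycle of $M_1$ is a cycle
  of $D$.

  The cover $M_0$ has three kinds of components. First, it contains the cycles
  of $D$. Second, every ring of a switch in $U$ has become a path from the head
  of its pivot to the tail of its pivot. We call these paths \emph{opened
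  rings}. Third, from every path $P$ of $D$, there remains a possibly empty
  subpath after the opened rings have been split off.

  A cycle of $M_1$ that is not a cycle of $D$ alternates between arcs of $Y$ and
  entire paths of $M_0$. It cannot contain a path of the third kind: Such a path
  starts at $s$, or it ends at $t$, or it is the part $P[b^+,a^-]$ between two
  single switches. But no arc of $Y$ enters $s$ or leaves $t$, and in the last
  case, no arc of $Y$ enters $b^+$.

  So the cycle consists of arcs of $Y$ and opened rings. Each arc of $Y$ leads to
  a larger vertex with respect to $\prec$. Since pivots are backward, the last
  vertex of an opened ring is also larger than its first vertex. Hence there is
  no such cycle.
\end{proof}

Next, we show that $H$ has many more edges than vertices if the value of $D$ is
noticeably below $\frac45m$.

\begin{lemma}
\label{lem:count}
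  $|E(H)|-|V(H)|\geq 4m-5\val(D)-4m/K$.
\end{lemma}

\begin{proof}
  Call an arc of $D$ \emph{idle} if it lies on a long cycle, or if it lies on a
  path and is neither a link nor a pivot. Let $I$ be the number of idle arcs, and
  let $J$ be the number of irregular terminals.

  Consider a regular terminal, the arc $e\in B\setminus Z$ that uses it, and the
  other port $\pi$ of $e$. The arc $e$ is not a chord. So $\pi$ is not used by a
  chord, and in particular it is not an end port. Since $e$ has an endpoint on a
  path, $\pi$ does not belong to a vertex on a short cycle of $D$ by
  Lemma~\ref{lem:structure}. Hence $\pi$ is a terminal or is used by an idle arc.
  It follows that all but at most $J+2I$ terminals are used by arcs of $B$ that
  use two terminals.

  Let $N_1$ and $N_2$ be the numbers of single and double switches, and let $d$
  be the number of paths with two single switches. Then
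  $|E(H)|\geq\frac12(3N_1+4N_2-J-2I)-d$, and thus
  \begin{equation}
  \label{eq:excess}
    |E(H)|-|V(H)|\geq\Bigl(\frac{N_1}2+N_2-d-I\Bigr)-\frac J2 .
  \end{equation}
  We evaluate the term in parentheses separately for each component of $D$. Let
  $q$ be the number of vertices of the component.

  For a path with $i$ irregular end ports, there are four cases:
  \begin{center}
  \begin{tabular}{|l|c|c|l|} \hline
  \textbf{Switches} & $i$ & \textbf{Idle arcs} & \textbf{Contribution} \\ \hline
  one double & $0$ & $q-4$ & $1-(q-4)=5-q$ \\ \hline
  two single & $0$ & $q-5$ & $1-1-(q-5)=5-q$ \\ \hline
  one single & $1$ & $q-3$ & $1/2-(q-3)\geq3-q$ \\ \hline
  none & $2$ & $q-1$ & $1-q$ \\ \hline
  \end{tabular}
  \end{center}
  In every case, the contribution is at least $5-q-2i$.

  A short cycle contributes $0$. Consider the in-port of its smallest vertex and
  the out-port of its largest vertex with respect to $\prec$. An arc of $B$ that
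  uses one of them has exactly one endpoint on the cycle. So both ports are
  irregular by Lemma~\ref{lem:structure}. If $i\geq2$ is the number of irregular
  ports on the cycle, then the contribution is again at least $5-q-2i$.

  A long cycle contributes $-q$.

  There are $n-\val(D)$ paths and short cycles, and the numbers $q$ add up to
  $n$. The irregular ports that we have counted are end ports, ports on short
  cycles, and, in the term $J/2$, terminals. These three classes are disjoint.
  By~\eqref{eq:irregular} and~\eqref{eq:excess},
  \begin{align*}
    |E(H)|-|V(H)|
    &\geq 5\bigl(n-\val(D)\bigr)-n-2\bigl(2(n-m)+2m/K\bigr)\\
    &=4m-5\val(D)-4m/K. \qedhere
  \end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Constructing an Improving Chain}
\label{ssec:chain}

By Lemma~\ref{lem:gain}, any subgraph of $H$ with more edges than vertices
improves $D$. To turn it into a chain, we need a subgraph that is short and
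narrow and whose distant parts do not interfere with each other. The following
lemma, which is modeled on an argument of Cygan~\cite{Cygan}, provides one.

\begin{lemma}
\label{lem:thin}
  Let $H$ be a multigraph of maximum degree at most four with
  $1\leq|V(H)|\leq n$ and $|E(H)|\geq(1+\frac1K)|V(H)|$. Assume that we are given
  a symmetric relation ``near'' on $V(H)$ such that every vertex is near at most
  $\gamma$ vertices.

  Then $H$ has a subgraph $(U,Y)$ with $|Y|=|U|+1$ whose vertices can be assigned
  to levels $0,\ldots,\ell-1$ such that every level contains at most four
  vertices and the levels of any two near vertices differ by at most $\beta$.
\end{lemma}

\begin{proof}
  For a vertex set $W$, let $e(W)$ be the number of edges with both endpoints in
  $W$. We replace $H$ by the subgraph induced by an inclusion-minimal non-empty
  set $V'$ with $e(V')\geq(1+\frac1K)|V'|$. Then every non-empty
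  $W\subseteq V'$ is incident to
  $e(V')-e(V'\setminus W)\geq(1+\frac1K)|W|$ edges. Thus, if $e(W)\leq|W|$, then
  at least $|W|/K$ edges leave $W$, and $W$ has at least $|W|/(4K)$ neighbors
  outside $W$.

  Let $W_0$ consist of an arbitrary root vertex, and put $W_i=\emptyset$ for
  $i<0$. As long as $e(W_i)\leq|W_i|$, we obtain $W_{i+1}$ from $W_i$ by adding
  all neighbors of $W_i$ that are not near any vertex of $W_{i-\beta}$. We claim
  that $|W_{i+1}|\geq\lambda|W_i|$. By induction and the choice of $\beta$, we
  have $\gamma|W_{i-\beta}|\leq\gamma\lambda^{-\beta}|W_i|\leq|W_i|/(8K)$. Hence
  at least $|W_i|/(4K)-|W_i|/(8K)=(\lambda-1)|W_i|$ vertices are added, as
  claimed. The process therefore stops with a set $W_h$ such that
  $e(W_h)>|W_h|$ and $h\leq\ell-1$.

  We assign level $i$ to the vertices of $W_i\setminus W_{i-1}$. By construction,
  the levels of near vertices differ by at most $\beta$. A neighbor that is
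  rejected once is also rejected in all later steps. So every vertex of level
  $i+1$ has a neighbor of level $i$. Choosing one such edge for every vertex
  other than the root gives a spanning tree of $W_h$. At least two edges within
  $W_h$ do not belong to this tree. Let $(U,Y)$ consist of two such edges and the
  tree paths from their endpoints to the root. Then $|Y|=|U|+1$, and each of
  these at most four paths contains at most one vertex of every level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The running time is polynomial by Lemma~\ref{lem:find}. Let $C$ be the cover at
  the end of the while loop, and suppose that
  $\val(C)\leq\bigl(\frac45-\frac1K\bigr)m$. By Lemma~\ref{lem:normal}(d) and
  Lemma~\ref{lem:count},
  \[
    |E(H)|-|V(H)|\geq m/K\geq|V(H)|/K .
  \]
  In particular, $H$ is not empty.

  For every switch $\sigma$, we choose an endpoint $v_\sigma$ of one of its
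  chords. These vertices are distinct because the rings are vertex-disjoint. We
  say that $\sigma$ and $\tau$ are near if the distance of $v_\sigma$ and
  $v_\tau$ is at most $2\rho+6K+2$. Every switch is near at most $\gamma$
  switches. Let $(U,Y)$ be the subgraph provided by Lemma~\ref{lem:thin}.

  For $\sigma\in U$, let $T_\sigma$ consist of $A(\sigma)$ and the arcs of $Y$
  that use a terminal of $\sigma$, and let
  $F_\sigma=T_\sigma\cup\cone(T_\sigma)\subseteq B$. Since rings are short, all
  endpoints of $T_\sigma$ lie within distance $2K+1$ of $v_\sigma$. By
  Lemma~\ref{lem:normal}(b), the set $N_C(F_\sigma)$ lies within distance
  $\rho+3K+1$ of $v_\sigma$. Hence $|F_\sigma|\leq\gamma$, and
  $N_C(F_\sigma)\cap N_C(F_\tau)=\emptyset$ unless $\sigma$ and $\tau$ are near.

  For $i=1,\ldots,\ell$, let $S_i$ be the union of the sets $F_\sigma$ over all
  $\sigma\in U$ with a level in $\{(i-1)\beta,\ldots,i\beta-1\}$. Then
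  $|S_i|\leq4\beta\gamma=w$. If $|i-j|\geq2$, then the levels contributing to
  $S_i$ and $S_j$ differ by more than $\beta$, and so
  $N_C(S_i)\cap N_C(S_j)=\emptyset$. The union of all $S_i$ is
  $T\cup\cone(T)\subseteq B$, where $T=Y\cup\bigcup_{\sigma\in U}A(\sigma)$.
  Thus, $S_1,\ldots,S_\ell$ is a chain for $C$. By Lemma~\ref{lem:normal}(c) and
  Lemma~\ref{lem:gain},
  \[
    \gain_C(T\cup\cone(T))\geq\gain_D(T)\geq|Y|-|U|=1 .
  \]
  So the chain is improving, which contradicts the choice of $C$.

  We conclude that $\val(C)>\bigl(\frac45-\frac1K\bigr)m$. The arcs that the
  algorithm deletes from short cycles are already accounted for in $\val(C)$. A
  long cycle contributes all its arcs to $\val(C)$ and loses less than a $1/K$
  fraction of them. Hence the output has at least
  \[
    \Bigl(1-\frac1K\Bigr)\Bigl(\frac45-\frac1K\Bigr)m
    \geq\Bigl(\frac45-\frac2K\Bigr)m
  \]
  arcs.
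\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{ATSP with Two Weights}
\label{sec:atsp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now pass from path covers to tours in the standard way. In both \atspot\ and
\maxatsp, the arcs of weight one are the ones that we want to use.
Algorithm~\ref{algo:tour} therefore serves for both problems.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Input complete directed graph on $n$ vertices with weights in $\{1,2\}$ or
  $\{0,1\}$; $\varepsilon\in(0,1]$
\Output a tour
\State $K\gets\lceil3/\varepsilon\rceil$
\State if $n\leq K$, then output an optimal tour found by exhaustive search and
  stop
\State let $G$ be the graph formed by the arcs of weight one
\State compute a path cover of $G$ with Algorithm~\ref{algo:search}
\State connect its paths in any order and output the resulting tour
\end{algorithmic}
\caption{An approximation algorithm for \atspot\ and \maxatsp.}
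\label{algo:tour}
\end{algorithm}

\begin{theorem}
\label{thm:min}
  For every fixed $\varepsilon\in(0,1]$, Algorithm~\ref{algo:tour} is a
  polynomial-time $\bigl(\frac65+\varepsilon\bigr)$-approximation algorithm for
  \atspot.
\end{theorem}

\begin{proof}
  Let $n>K$ and $m=\opt(G)$, and let $L$ be the minimum weight of a tour. A tour
  contains at most $m+1$ arcs of $G$. Hence $L\geq2n-m-1$. Furthermore,
  $L\geq n\geq\max\{m,K\}$. By Theorem~\ref{thm:main}, the tour computed has a
  weight of at most
  \[
    2n-\Bigl(\frac45-\frac2K\Bigr)m
    =(2n-m-1)+1+\Bigl(\frac15+\frac2K\Bigr)m
    \leq\Bigl(\frac65+\frac3K\Bigr)L . \qedhere
  \]
\end{proof}

\begin{theorem}
\label{thm:max}
  For every fixed $\varepsilon\in(0,1]$, Algorithm~\ref{algo:tour} is a
  polynomial-time $\bigl(\frac45-\varepsilon\bigr)$-approximation algorithm for
  \maxatsp.
\end{theorem}

\begin{proof}
  Let $n>K$, and let $L$ be the maximum weight of a tour. If $L<n$, then the arcs
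  of weight one of an optimal tour form a path cover, and $\opt(G)\geq L$. If
  $L=n$, then $\opt(G)=n-1$. In both cases, $\opt(G)\geq(1-\frac1K)L$. By
  Theorem~\ref{thm:main}, the tour computed has a weight of at least
  $\bigl(\frac45-\frac2K\bigr)\bigl(1-\frac1K\bigr)L\geq
  \bigl(\frac45-\frac3K\bigr)L$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Comparing the Old and the New Ratios}

Assume that $G$ has a Hamiltonian path. A ratio of $3/4$ then means that the
paths found have about four vertices on average. In our analysis, this number
already appears in Lemma~\ref{lem:structure}, which needs only exchanges of
constant size: A path with two regular end ports contains the vertices of two
disjoint rings.

Exchanges of logarithmic size supply the fifth vertex. If a path with two
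regular end ports has exactly four vertices, then it carries a double switch,
which costs one arc and offers four terminals. Lemma~\ref{lem:count} shows that
such paths make the switch graph dense unless they are balanced by paths with
more than five vertices or by long cycles.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Open Problems}

We do not know whether our analysis is tight. It never exchanges an idle arc,
since doing so might create new cycles. If a constant fraction of the idle arcs
could be used as well, then the ratio for \atspot\ would drop below $6/5$, and
thus below the integrality gap of the subtour relaxation~\cite{MM}.

The exponent of our running time grows very quickly with $1/\varepsilon$. It
would be interesting to beat $5/4$ with a practical algorithm.

Finally, Lemma~\ref{lem:structure} depends on the fact that trading one arc for
another is free. This is no longer true for arbitrary weights, and we leave open
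whether a similar local search helps for maximum ATSP in general.

\begin{thebibliography}{99}

\bibitem{AYZ}
N.~Alon, R.~Yuster, and U.~Zwick.
Color-coding.
\emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem{BF}
P.~Berman and M.~F\"urer.
Approximating maximum independent set in bounded degree graphs.
In \emph{Proc.\ 5th ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 1994.

\bibitem{BK}
P.~Berman and M.~Karpinski.
$8/7$-approximation algorithm for $(1,2)$-TSP.
In \emph{Proc.\ 17th ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2006.

\bibitem{Blaeser}
M.~Bl\"aser.
A $3/4$-approximation algorithm for maximum ATSP with weights zero and one.
In \emph{Proc.\ 7th Workshop on Approximation Algorithms for Combinatorial
Optimization Problems (APPROX)}, 2004.

\bibitem{BS}
M.~Bl\"aser and B.~Siebert.
Computing cycle covers without short cycles.
In \emph{Proc.\ 9th European Symposium on Algorithms (ESA)}, 2001.

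\bibitem{Cygan}
M.~Cygan.
Improved approximation for 3-dimensional matching via bounded pathwidth local
search.
In \emph{Proc.\ 54th IEEE Symposium on Foundations of Computer Science (FOCS)},
2013.

\bibitem{FY}
M.~F\"urer and H.~Yu.
Approximating the $k$-set packing problem by local improvements.
In \emph{Proc.\ 3rd International Symposium on Combinatorial Optimization
(ISCO)}, 2014.

\bibitem{KS}
M.~Karpinski and R.~Schmied.
Improved inapproximability results for the shortest superstring and related
problems.
In \emph{Proc.\ 19th Computing: The Australasian Theory Symposium (CATS)}, 2013.

\bibitem{MM}
M.~Mnich and T.~M\"omke.
Improved integrality gap upper bounds for traveling salesperson problems with
distances one and two.
\emph{European Journal of Operational Research}, 266(2):436--457, 2018.

\bibitem{NSS}
M.~Naor, L.~J. Schulman, and A.~Srinivasan.
Splitters and near-optimal derandomization.
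In \emph{Proc.\ 36th IEEE Symposium on Foundations of Computer Science (FOCS)},
1995.

\bibitem{Paluch}
K.~Paluch.
Maximum ATSP with weights zero and one via half-edges.
\emph{Theory of Computing Systems}, 62(2):319--336, 2018.

\bibitem{PY}
C.~H. Papadimitriou and M.~Yannakakis.
The traveling salesman problem with distances one and two.
\emph{Mathematics of Operations Research}, 18(1):1--11, 1993.

\bibitem{SW}
M.~Sviridenko and J.~Ward.
Large neighborhood local search for the maximum set packing problem.
In \emph{Proc.\ 40th International Colloquium on Automata, Languages, and
Programming (ICALP)}, 2013.

\bibitem{Vishwanathan}
S.~Vishwanathan.
An approximation algorithm for the asymmetric travelling salesman problem with
distances one and two.
\emph{Information Processing Letters}, 44(6):297--302, 1992.

\end{thebibliography}

\end{document}
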